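\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\sumext}{sumext}
\DeclareMathOperator{\obsumext}{obsumext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\pp}{{\mathbb P}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sW}{{\mathcal W}}

\begin{document}

\title{A short proof of Kleppe's biliaison theorem\\
for codimension 2 subschemes of $\pp^{n+2}$}
\author{Claude}
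\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $X\subseteq\pp^{n+2}$ be equidimensional and locally
Cohen-Macaulay of codimension 2. Let $\HH_{\gamma,\rho}$ be the stratum of
constant cohomology of the Hilbert scheme through $(X)$, with tangent space
$T_{\gamma,\rho}$. Kleppe attached to $X$ an integer $\delta_X$ and proved that
$1+\delta_X-\dim_{(X)}\HH_{\gamma,\rho}$ and $1+\delta_X-\dim T_{\gamma,\rho}$
are constant on even liaison classes. We give a short proof, valid for all
$n\ge0$ and in every characteristic. If $X$ lies on a hypersurface $S$, we show
that $\delta_X$ and the two dimensions, after subtraction of one and the same
term, depend only on the sheaf $\sI_{X/S}$ up to twist. The proof needs neither
linkage of families nor a resolution of a linked ideal.
\end{abstract}

{\small\tableofcontents}

\section{Introduction.}

The purpose of this note is to give a simple proof of the main theorem of
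Kleppe's paper \cite{K}. Let $X$ be an equidimensional locally Cohen-Macaulay
(lCM) subscheme of codimension 2 in $\pp^{n+2}$. Its deformations with constant
cohomology form a subscheme $\HH_{\gamma,\rho}$ of the Hilbert scheme, whose
tangent space at $(X)$ we denote by $T_{\gamma,\rho}$. From the graded Betti
numbers of $I_X$ and the function $h^{n+1}(\sI_X(v))$ Kleppe forms an integer
$\delta_X$, recalled in \eqref{delta} below. His theorem \cite[Thm.~9.1]{K} says
that
$$\obsumext(X)=1+\delta_X-\dim_{(X)}\HH_{\gamma,\rho}\quad\text{and}\quad
\sumext(X)=1+\delta_X-\dim T_{\gamma,\rho}$$
depend only on the even liaison class of $X$. It yields his dimension formula
for generically smooth components of the Hilbert scheme \cite[Cor.~9.4]{K}.

For space curves the theorem can be deduced from the theory of
Martin-Deschamps and Perrin \cite{MDP}, as explained in \cite[\S3]{K}. In
arbitrary dimension the only earlier proof known to us is Kleppe's, which has
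two parts. The first compares the strata of two linked schemes
\cite[Thm.~7.1]{K}. It rests on the linkage isomorphism between Hilbert flag
schemes and on the smoothness and fiber dimension of their projections
\cite{K89}, with a separate result from \cite{K98} for $n=0$. The second part
finds the change in $\delta_X$ from a free resolution of the doubly linked
ideal. This is a rather long calculation in the four degrees of the two complete
intersections.

We work on one hypersurface at a time. Even liaison is generated by elementary
biliaisons, in which $X$ and $X'$ lie on a hypersurface $S$, of degree $s$ say,
and the sheaves $\sI_{X/S}$ and $\sI_{X'/S}$ agree up to twist. Put
\begin{equation}\label{mu}
\mu_X(s)=h^{n+1}(\sI_X(s-n-3))-h^0(\sI_X(s)).
\end{equation}
We show that, in passing from $X$ to $X'$, each of the numbers $\delta_X$,
$\dim_{(X)}\HH_{\gamma,\rho}$ and $\dim T_{\gamma,\rho}$ increases by
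$\mu_{X'}(s)-\mu_X(s)$. For $\delta_X$ it is enough to write down its defining
sum for $\sI_{X/S}$ in place of $\sI_X$. The new sum is visibly unchanged by
twisting, and it equals $\delta_X-\mu_X(s)-1$ (Proposition~\ref{num}). For the
two dimensions we observe that extending a deformation of $X$ to one of the
biliaison takes two linear choices, namely an equation of the hypersurface and a
homomorphism into its structure sheaf. These choices account for the two terms
of \eqref{mu} (Proposition~\ref{def}).

Sections 2 and 3 contain definitions and standard preliminaries. The two
propositions are proved in section 4 and the theorem in section 5. Apart from
the basic properties of a link over a field, we use only textbook facts, chiefly
the local flatness criterion and the base change theorem. No result of \cite{K},
\cite{K89}, \cite{K98} or \cite{MDP} enters the argument. We do not reprove the
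other theorems of \cite{K}, such as those on single links and on Horrocks
triples.

\medskip
\textbf{Acknowledgment of sources.} Elementary biliaisons come from \cite{MDP}
and \cite{H94}. Lemma~\ref{chain} is known \cite[4.4]{H94}, and its three-step
chain is the one used by Hartshorne, Martin-Deschamps and Perrin in
\cite[Prop.~1.8]{HMDP}. The construction of a flat family from a homomorphism
$\sI_{X/S}(-h)\to\sO_S$ is \cite[Prop.~1.6]{HMDP}. Comparing two Hilbert schemes
through a space which is smooth over both is the method of \cite{K89} and
\cite{K} for links, and of \cite{MDP} for links and biliaisons of space curves.
Proposition~\ref{def} is a local version of that method in any dimension. What
we add is the identity \eqref{key} for $\delta_X$, and the observation that it
matches this parameter count term by term.

\section{Notations and standard facts.}

The field $k$ is algebraically closed, $n\ge0$, $R=k[X_0,\dots,X_{n+2}]$ and
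$\pp=\Proj R$. The letters $X,X',Z$ denote non-empty equidimensional lCM closed
subschemes of $\pp$ of codimension 2. We write
$H^i_*(\sF)=\bigoplus_vH^i(\sF(v))$, $I_X=H^0_*(\sI_X)$ and
$$\gamma_X(v)=h^0(\sI_X(v)),\qquad \sigma_X(v)=h^{n+1}(\sI_X(v-n-3)),$$
so that $\mu_X=\sigma_X-\gamma_X$. The symbol $\rho$ stands for the functions
$h^i(\sI_X(v))$, $1\le i\le n$. If $\bigoplus_iR(-n_{j,i})$, $j=1,2,\dots$, are
the terms of the minimal free resolution of $I_X$, then
\begin{equation}\label{delta}
\delta_X=\sum_{j,i}(-1)^{j+1}\sigma_X(n_{j,i}).
\end{equation}
This number is written $\delta_X^{n+1}(-n-3)$ in \cite{K}.

If $f,g\in I_Z$ are coprime forms and $(f,g)\ne I_Z$, then $(f,g):I_Z$ is the
ideal of another subscheme of the same kind \cite{PS}, the \emph{link} of $Z$ by
$(f,g)$. Two links of the same $Z$ are said to be linked in two steps. This
relation generates even liaison, also called biliaison.

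Throughout, $A$ is a local artinian $k$-algebra with residue field $k$. We use
two facts on coherent sheaves on $\pp_A$.

\begin{itemize}
\item[(F)] \emph{Flatness} \cite[Thm.~22.5]{M}. If $\sG$ is $A$-flat and
$u:\sF\to\sG$ is such that $u\otimes_Ak$ is injective, then $u$ is injective and
its cokernel is $A$-flat.

\item[(B)] \emph{Base change} \cite[III, 12.5, 12.10, 12.11]{H}. Let $\sF$ be
$A$-flat and let $r^i:H^i(\sF)\to H^i(\sF\otimes_Ak)$ be the restriction. If
$r^i$ is onto, then $H^i(\sF)$ commutes with base change, and it is free if and
only if $r^{i-1}$ is onto as well.
\end{itemize}

We say that an $A$-flat sheaf $\sF$ has \emph{constant cohomology} if
$H^i(\sF(v))$ is free for all $i\ge1$ and all $v$. By (B) and descending
induction on $i$, this holds exactly when all the maps $r^i$ are onto for all
twists. In that case every $H^i(\sF(v))$, including $H^0$, is free and commutes
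with base change.

Let $D_X(A)$ be the set of flat deformations $X_A\subseteq\pp_A$ of $X$ for
which $\sI_{X_A}$ has constant cohomology. Since $\dim X=n$, we have for every
flat deformation
\begin{equation}\label{top}
H^{n+2}(\sI_{X_A}(v))=H^{n+2}(\sO_{\pp_A}(v)).
\end{equation}
This module is free, so $r^i$ is automatically onto for $i>n$, and the condition
concerns $\gamma$ and $\rho$ only. Thus $D_X$ is the local functor of the Hilbert
scheme of constant cohomology $\HH_{\gamma,\rho}$ at $(X)$. For $n=0$ this is the
scheme of constant postulation. In other words $D_X$ is pro-represented by
$$\Lambda_X=\widehat{\sO}_{\HH_{\gamma,\rho},(X)}.$$
The Krull dimension of $\Lambda_X$ is $\dim_{(X)}\HH_{\gamma,\rho}$, and its
embedding dimension is $\dim T_{\gamma,\rho}$.

In \cite[Thm.~9.1]{K} the tangent space appears as ${}_0\!\Ext^1_R(I,I)_\rho$,
where $I=I_X$. This is the space of classes of graded extensions
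$0\to I\to E\to I\to0$ whose connecting maps
$H^i_*(\sI_X)\to H^{i+1}_*(\sI_X)$ vanish for $1\le i\le n$. The following known
lemma (cf.\ \cite[Prop.~6.1]{K}) serves only to match the two notations.

\begin{lemma}\label{tangent}
$T_{\gamma,\rho}\cong{}_0\!\Ext^1_R(I,I)_\rho$.
\end{lemma}

\begin{proof}
As $I$ has height 2, we have $\Hom_R(I,I)=\Hom_R(I,R)=R$, whence an exact
sequence
$$0\to\Hom_R(I,R/I)\xrightarrow{\ \partial\ }\Ext^1_R(I,I)\to\Ext^1_R(I,R).$$
Up to twist the last module is $\Ext^2_R(R/I,R)\cong\Hom_R(R/I,R/(f,g))$, for
coprime forms $f,g\in I$. So it is killed by $I$, and its associated primes have
height 2. Localized at such a prime, $I$ has projective dimension at most 1.
There $\Ext^1(I,-)$ is right exact, and the last map has image
$I\cdot\Ext^1(I,R)=0$. Hence the last map is zero and $\partial$ is bijective.

In degree zero, $\Hom_R(I,R/I)$ classifies the homogeneous ideals
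$I_\epsilon\subseteq R[\epsilon]$, $\epsilon^2=0$, which lift $I$ with flat
quotient, and $\partial$ sends $I_\epsilon$ to the extension
$0\to I\to I_\epsilon\to I\to0$. Since $I$ is saturated, these ideals correspond
to the first order deformations of $X$ for which $r^0$ is onto in all twists.
Finally, $r^i$ is onto exactly when the $i$th connecting map vanishes.
\end{proof}

\section{Subschemes of a hypersurface.}

Here we reduce two links to elementary biliaisons, and we compare the cohomology
of $\sI_X$ with that of $\sI_{X/S}$. Hypersurfaces may be reducible or
non-reduced.

\begin{definition}
The schemes $X$ and $X'$ differ by an \emph{elementary biliaison} of degree $s$
if they lie on a hypersurface $S$ of degree $s$ and
$\sI_{X/S}\cong\sI_{X'/S}(h)$ for some $h\in\mathbb Z$.
\end{definition}

\begin{lemma}\label{chain}
Two subschemes which are linked in two steps are joined by a chain of three
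elementary biliaisons.
\end{lemma}

\begin{proof}
Let $X$ be the link of $Z$ by $(f,g)$. Put $B=R/(f)$ and $J=I_Z/(f)$, and let
$J^{-1}$ be the set of those $x$ in the total ring of fractions of $B$ which
satisfy $xJ\subseteq B$. As $g$ is a non-zero-divisor of $B$ lying in $J$,
$$I_X/(f)=\{b\in B\mid bJ\subseteq gB\}=gJ^{-1}.$$
So the links of $Z$ by two pairs $(f,g)$ and $(f,q)$ with a common member differ
by an elementary biliaison on $V(f)$, given by multiplication by $q/g$.

Now let $X'$ be the link of $Z$ by $(f',g')$. Take a general form $q\in I_Z$ of
degree larger than those of $f,g,f',g'$. It is prime to $ff'$, because $I_Z$
contains the coprime forms $f,g$. The ideals $(f,q)$ and $(f',q)$ differ from
$I_Z$, since they miss $g$ and $g'$ respectively. The links of $Z$ by $(f,g)$,
$(f,q)$, $(f',q)$, $(f',g')$ form the required chain.
\end{proof}

Let $S=V(f)$ be a hypersurface of degree $s$ containing $X$. Let $X_A$ be any
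flat deformation of $X$, suppose that $f_A\in H^0(\sI_{X_A}(s))$ lifts $f$, and
put $S_A=V(f_A)$. By (F), $f_A$ is a non-zero-divisor and $S_A$ is $A$-flat. The
sheaf $\sI_{X_A/S_A}$ is thus the kernel of a surjection of flat sheaves, so it
is flat and commutes with base change.

\begin{lemma}\label{hyp}
In this situation the following statements hold.
\begin{itemize}
\item[\rm(i)] {\rm(Serre duality.)} For every coherent sheaf $\sG$ on $S_A$
there is an isomorphism
$$\Hom(\sG,\sO_{S_A})\cong\Hom_A\bigl(H^{n+1}(\sG(s-n-3)),A\bigr),$$
natural in $\sG$ and in $A$.
\item[\rm(ii)] $\sI_{X_A}$ has constant cohomology if and only if
$\sI_{X_A/S_A}$ has.
\item[\rm(iii)] $h^{n+1}(\sI_{X/S}(v-n-3))=\sigma_X(v)+\dim R_{s-v}-\dim R_{-v}$.
For $v=s$ this number is $\sigma_X(s)+1$.
\end{itemize}
\end{lemma}

\begin{proof}
The twists of $\sO=\sO_{\pp_A}$ have no cohomology in degrees $1,\dots,n+1$.
Hence we have an exact sequence
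\begin{equation}\label{S}
0\to H^{n+1}(\sO_{S_A}(v-n-3))\to H^{n+2}(\sO(v-s-n-3))
\xrightarrow{f_A}H^{n+2}(\sO(v-n-3))\to0 .
\end{equation}
Its last two terms are the $A$-duals of $R_{s-v}\otimes A$ and
$R_{-v}\otimes A$. So it splits, and its first term is free of rank
$\dim R_{s-v}-\dim R_{-v}$, with dual $H^0(\sO_{S_A}(s-v))$.

For $v=s$ we obtain $H^{n+1}(\sO_{S_A}(s-n-3))\cong A$, which defines the map in
(i) by functoriality of $H^{n+1}$. We have just seen that this map is bijective
for $\sG=\sO_{S_A}(v-s)$. Any $\sG$ has a presentation by sums of such sheaves,
and both sides are left exact in $\sG$ because $\dim S=n+1$. This proves (i).

Next take cohomology in $0\to\sO(-s)\to\sI_{X_A}\to\sI_{X_A/S_A}\to0$. We get
$H^i_*(\sI_{X_A})\cong H^i_*(\sI_{X_A/S_A})$ for $1\le i\le n$ and, by
\eqref{top} and \eqref{S}, exact sequences
$$0\to H^{n+1}(\sI_{X_A}(v))\to H^{n+1}(\sI_{X_A/S_A}(v))\to
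H^{n+1}(\sO_{S_A}(v))\to0 .$$
These split, the last term being free. In degree $n+2$ the cohomology of both
sheaves is always free. This proves (ii), and the case $A=k$ gives (iii).
\end{proof}

\section{The effect of an elementary biliaison.}

In this section $X$ and $X'$ lie on a hypersurface $S=V(f)$ of degree $s$. We
put $\sW=\sI_{X/S}$ and $\sW'=\sI_{X'/S}$, and we are given an isomorphism
$\theta:\sW(-h)\to\sW'$.

\begin{proposition}\label{num}
We have $\delta_{X'}-\delta_X=\mu_{X'}(s)-\mu_X(s)$.
\end{proposition}

\begin{proof}
For a finitely generated graded $R$-module $M$, let $b_M(v)$ be the alternating
sum of its graded Betti numbers in degree $v$. Then
\begin{equation}\label{hilb}
\dim M_m=\sum_vb_M(v)\dim R_{m-v}\qquad\text{for all }m,
\end{equation}
and this identity determines $b_M$. With $I=I_X$, definition \eqref{delta} reads
$\delta_X=\sum_vb_I(v)\sigma_X(v)$. We form the same sum for $\sW$:
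$$c(\sW)=\sum_vb_W(v)\,w(v),\qquad\text{where }\ W=H^0_*(\sW),\quad
w(v)=h^{n+1}(\sW(v-n-3)).$$
Twisting $\sW$ translates $b_W$ and $w$ by the same amount. Therefore
$c(\sW)=c(\sW')$.

Since $H^1_*(\sO_\pp)=0$ we have $W=I/(f)$. So $b_W$ is obtained from $b_I$ by
subtracting 1 at $v=s$. By Lemma~\ref{hyp}\,(iii), \eqref{hilb} and
$\gamma_X(0)=0$,
\begin{equation}\label{key}
\begin{aligned}
c(\sW)&=\sum_vb_I(v)\,w(v)-w(s)\\
&=\bigl(\delta_X+\gamma_X(s)-\gamma_X(0)\bigr)-\bigl(\sigma_X(s)+1\bigr)
=\delta_X-\mu_X(s)-1 .
\end{aligned}
\end{equation}
The same formula holds for $X'$, and the proposition follows.
\end{proof}

\begin{proposition}\label{def}
There is an isomorphism
$\Lambda_X[[t_1,\dots,t_a]]\cong\Lambda_{X'}[[t_1,\dots,t_{a'}]]$, where
$$a=\gamma_X(s)+\sigma_{X'}(s)+1,\qquad a'=\gamma_{X'}(s)+\sigma_X(s)+1 .$$
\end{proposition}

\begin{proof}
Let $Q(A)$ be the set of quadruples $(X_A,X'_A,f_A,\theta_A)$ in which
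$X_A\in D_X(A)$, $X'_A\in D_{X'}(A)$, the form $f_A\in R_s\otimes A$ lifts $f$
and defines a hypersurface $S_A$ containing both, and
$\theta_A:\sI_{X_A/S_A}(-h)\to\sI_{X'_A/S_A}$ is an isomorphism lifting
$\theta$. Inverting $\theta_A$ interchanges the roles of $X$ and $X'$. So it is
enough to show that the functor $Q$ is pro-represented by
$\Lambda_X[[t_1,\dots,t_a]]$.

Let $u:\sW(-h)\to\sO_S$ be $\theta$ followed by the inclusion of $\sW'$. We
claim that an element of $Q(A)$ amounts to three successive choices:
\begin{itemize}
\item[(a)] an element $X_A$ of $D_X(A)$;
\item[(b)] a lifting $f_A$ of $f$ in $H^0(\sI_{X_A}(s))$;
\item[(c)] a lifting $u_A$ of $u$ in $\Hom(\sI_{X_A/S_A}(-h),\sO_{S_A})$.
\end{itemize}
A quadruple clearly gives such data. Conversely, by (F), any $u_A$ as in (c) is
injective with flat cokernel. It is therefore an isomorphism $\theta_A$ onto the
ideal $\sI_{X'_A/S_A}$ of a unique flat deformation $X'_A\subseteq S_A$ of $X'$.
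Lemma~\ref{hyp}\,(ii), applied to $X_A$ and then to $X'_A$, shows that
$X'_A\in D_{X'}(A)$. This proves the claim.

The modules in (b) and (c) are free and commute with base change. For (b) this
holds because $\sI_{X_A}$ has constant cohomology, and the rank is
$\gamma_X(s)$. By Lemma~\ref{hyp}\,(i) the module in (c) is the dual of
$H^{n+1}(\sI_{X_A/S_A}(s-h-n-3))$, which is free and commutes with base change
by Lemma~\ref{hyp}\,(ii). Its rank is $h^{n+1}(\sW'(s-n-3))=\sigma_{X'}(s)+1$,
by Lemma~\ref{hyp}\,(iii).

Finally, lifting a fixed vector in such a module, of rank $r$, adjoins $r$
variables to the ring $(\Lambda,\mathfrak m)$ which pro-represents the earlier
choices. Indeed, choose compatible bases of the modules over the rings
$\Lambda/\mathfrak m^i$. By base change they give a basis $e_1,\dots,e_r$ over
every $A$, functorially. If the fixed vector has coordinates $c_j\in k$, its
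liftings are the sums $\sum(c_j+t_j)e_j$ with $t_j$ arbitrary in the maximal
ideal of $A$. Starting from $\Lambda_X$ and applying this to (b) and then to
(c), we obtain $\Lambda_X[[t_1,\dots,t_a]]$.
\end{proof}

\section{The biliaison invariants.}

Comparing the two propositions gives the theorem.

\begin{theorem}[Kleppe]\label{main}
Let $n\ge0$, and let $X,X'\subseteq\pp^{n+2}$ be equidimensional lCM subschemes
of codimension 2 which are linked in two steps. Denote by $\HH_{\gamma,\rho}$
and $\HH_{\gamma',\rho'}$ their Hilbert schemes of constant cohomology. Then
\begin{itemize}
\item[\rm(i)] $\delta_X-\dim_{(X)}\HH_{\gamma,\rho}
=\delta_{X'}-\dim_{(X')}\HH_{\gamma',\rho'}$;
\item[\rm(ii)] $\delta_X-\dim{}_0\!\Ext^1_R(I_X,I_X)_\rho
=\delta_{X'}-\dim{}_0\!\Ext^1_R(I_{X'},I_{X'})_{\rho'}$;
\item[\rm(iii)] $\sumext(X)\le\obsumext(X)$, and the two are equal precisely
when $(X)$ is a smooth point of $\HH_{\gamma,\rho}$.
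\end{itemize}
Consequently $\obsumext$ and $\sumext$ are constant on every even liaison class.
\end{theorem}

\begin{proof}
By Lemma~\ref{chain} we may assume that $X$ and $X'$ differ by an elementary
biliaison, of degree $s$ say. Propositions~\ref{def} and~\ref{num} give
$$\dim\Lambda_{X'}-\dim\Lambda_X=a-a'=\mu_{X'}(s)-\mu_X(s)
=\delta_{X'}-\delta_X ,$$
which is (i). Adjoining a variable also raises the embedding dimension by one.
So the same equalities hold for embedding dimensions, and by Lemma~\ref{tangent}
this is (ii). Finally, $\obsumext(X)-\sumext(X)$ is the embedding dimension of
$\Lambda_X$ minus its Krull dimension. It is non-negative, and it vanishes
exactly when $\Lambda_X$ is regular. This is (iii).
\end{proof}

\begin{remark}
The argument does not use the Cohen-Macaulay property. It applies as it stands
to subschemes of pure codimension 2 without embedded components, once
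$\Lambda_X$ is defined for them. Over the completed local ring of the Hilbert
scheme at $(X)$, the cohomology of each twist of the universal ideal sheaf is
computed, after any base change, by a finite free complex whose differentials
vanish modulo the maximal ideal. By Nakayama's lemma, all the maps $r^i$ are
onto over $A$ exactly when these differentials vanish over $A$. So the quotient
by all their entries pro-represents $D_X$, and we take it as $\Lambda_X$.
\end{remark}

\begin{example}
{\rm(i)} On a smooth quadric in $\pp^3$, let $X$ be two skew lines, of type
$(2,0)$, and let $X'$ be a smooth rational quartic, of type $(3,1)$. Then
$\mu_X(2)=2-4=-2$ and $\mu_{X'}(2)=7-1=6$, so the predicted increase is $8$.
Indeed $\delta_X=8$ and $\delta_{X'}=16$, and the two families have dimensions
$8$ and $16$.

{\rm(ii)} The surfaces $X,X'\subseteq\pp^4$ of \cite[Ex.~9.8]{K} differ by an
elementary biliaison on a quintic. Here $\mu_X(5)=0-10$ and $\mu_{X'}(5)=15-1$,
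so the predicted increase is $24$. This agrees with the values $\delta_X=0$,
$\delta_{X'}=24$ and with the dimensions $41$ and $65$ found there for the two
strata.
\end{example}

\end{document}
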